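\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}
\parindent0em
\parskip1em

\title{On unirational varieties that are not of Hilbert type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a separably unirational variety over a Hilbertian field need not be of Hilbert type. For every prime $p$ we give an example over $\Ff_p(a,b)$ that is a linear algebraic group and a quotient of a rational variety by $\Zz/p$.
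In contrast, we prove that every unirational algebraic group over a Hilbertian field $K$ with $[K:K^p]\le p$ is of Hilbert type.
This determines the finitely generated fields over which all unirational groups are of Hilbert type, and the algebraic groups of Hilbert type over every global field.
\end{abstract}

\section{Introduction}

A variety $X$ over a field $K$ is of Hilbert type if its set of rational points is not thin (definitions are collected in Section~\ref{sec:background}).
Over a Hilbertian field every rational variety has this property, and the basic question of the subject is whether unirational varieties have it too.
As Colliot-Th\'el\`ene and Sansuc \cite{CTS} pointed out, a positive answer for the quotients of affine space by finite groups would solve the inverse Galois problem.
They gave a positive answer for reductive groups.
Bary-Soroker, Fehm and Petersen \cite[Theorem~4.2]{BFP} extended it to all linear algebraic groups over perfect Hilbertian fields, and Borovoi \cite{Borovoi} treated certain homogeneous spaces over global fields. See \cite{FJ} for a survey.

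In characteristic $p$ the question should be asked for {\em separably} unirational varieties.
Indeed, Shioda \cite{Shioda} found inseparably unirational surfaces of general type with nontrivial fundamental group, and by a theorem of Corvaja and Zannier \cite{CZ} (see \cite[Section~1.3]{FJ}) such a surface is not of Hilbert type over any finitely generated field.
Smooth projective separably unirational varieties, however, are simply connected.
Our main result is that the answer is nevertheless negative, already for linear algebraic groups:

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $a,b$ be independent variables.
There is an \'etale isogeny $\pi\colon V\to G$ of degree $p$ between commutative unipotent algebraic groups over $\Ff_p(a,b)$, with $V$ a rational variety, such that the following hold.
\begin{enumerate}
\item[(a)] If $K=k(a,b)$, where $k$ is any field of characteristic $p$, then $\pi(V(K))=G(K)$.
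\item[(b)] If $K$ is a finitely generated separable extension of $\Ff_p(a,b)$, then $\pi(V(K))$ has finite index in $G(K)$.
\end{enumerate}
In both cases $K$ is Hilbertian, and $G_K$ is separably unirational but not of Hilbert type.
\end{thm}

For odd $p$ the group $G$ is the hypersurface
\[
w^p-w=\sum_{i=1}^{p-1}a^iy_i^p-\sum_{i=1}^{p-1}b^iz_i^p ,
\]
which becomes an affine space over the algebraic closure.
We know of no earlier example of a separably unirational variety over a Hilbertian field that is not of Hilbert type.
There are also examples among perfect groups, and among homogeneous spaces of $\GL_n$ with smooth commutative stabilizer, see Corollary~\ref{cor:more}.

The construction needs two $p$-independent elements of $K$. Our second result shows that, for algebraic groups, this is unavoidable, and that an isogeny is the only possible obstruction:

\begin{thm}\label{thm:groups}
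Let $G$ be a unirational algebraic group over a Hilbertian field $K$ of characteristic $p>0$.
\begin{enumerate}
\item[(a)] There is an \'etale isogeny $\tilde G\to G$ of $p$-power degree with $\tilde G$ of Hilbert type.
\item[(b)] If $[K:K^p]\le p$, then $G$ is of Hilbert type.
\end{enumerate}
\end{thm}

A finitely generated field of characteristic $p$ and transcendence degree $d$ has $[K:K^p]=p^d$, and for $d\geq2$ it is separable over a subfield $\Ff_p(a,b)$. Together with \cite[Theorem~4.2]{BFP} we therefore obtain:

\begin{coro}
Let $K$ be an infinite finitely generated field. All unirational algebraic groups over $K$ are of Hilbert type if and only if $K$ has characteristic zero or is a global function field.
\end{coro}

We also deduce that an algebraic group over a global field is of Hilbert type if and only if it is unirational (Corollary~\ref{cor:global}). For number fields this is \cite[Corollary~4.6]{BFP}.

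The boundary $[K:K^p]=p$ is familiar from the work of Rosengarten \cite{RosRig,RosExt} on unirational groups and of Overkamp and Suzuki \cite{OS} on N\'eron models, and we use their results in Section~\ref{sec:groups}.
We do not settle whether arbitrary unirational varieties over number fields are of Hilbert type, and our examples give no counterexample to the inverse Galois problem over any field.

\section{Background}\label{sec:background}

We use the conventions of \cite{BFP}.
A {\em $K$-variety} is a geometrically integral separated $K$-scheme of finite type, and an {\em algebraic group} is a smooth connected group scheme over $K$.
A $K$-variety $X$ is {\em (separably) unirational} if it receives a dominant (separable) morphism from an open subscheme of some $\Aa^n_K$. Unirational algebraic groups are affine.

A subset of $X(K)$ is {\em thin} if, outside a proper closed subset of $X$, it is covered by the images of the rational points of finitely many $K$-varieties $Y_i$ under dominant, generically finite, separable morphisms $Y_i\to X$ of degree at least $2$.
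We say that $X$ is {\em of Hilbert type} if $X(K)$ is not thin.
The field $K$ is {\em Hilbertian} if $\Aa^1_K$ is of Hilbert type, and then so is every rational $K$-variety.
Global fields, and finitely generated transcendental extensions of any field, are Hilbertian \cite[Chapter~13]{FriedJarden}.

The generic fiber of a dominant morphism $X\to Y$ of $K$-varieties is geometrically irreducible if and only if $K(Y)$ is separably closed in $K(X)$.
The following lemma is essentially \cite[Proposition~7.13]{CTS}. We include the proof because the morphism may be inseparable.

\begin{lemm}\label{lem:down}
Let $X\to Y$ be a dominant morphism of $K$-varieties with geometrically irreducible generic fiber. If $X$ is of Hilbert type, then so is $Y$.
\end{lemm}

\begin{proof}
Suppose $Y(K)$ is thin. After shrinking $X$ and $Y$, both are smooth and $Y(K)$ is covered by finitely many connected finite \'etale covers $Y_i\to Y$ of degree $\ge2$.
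The covers $X\times_YY_i\to X$ have the same degrees, are connected by the hypothesis on the generic fiber, and cover $X(K)$.
Those that have a rational point are $K$-varieties. Hence $X(K)$ is thin.
\end{proof}

In characteristic $p$ we write $\wp(x)=x^p-x$, so that $H^1(\Spec\,\Lambda,\Zz/p)=\Lambda/\wp\Lambda$ for every $\Ff_p$-algebra $\Lambda$.
We will use purity of the branch locus in the following form. Let $\Lambda$ be a regular domain with fraction field $K$. If a class in $K/\wp K$ has a representative in $\Lambda_{\mathfrak p}$ for every prime $\mathfrak p$ of height one, then it has a representative in $\Lambda$.

\begin{lemm}\label{lem:twists}
Let $Y\to X$ be a $\Zz/p$-torsor, where $X$ and $Y$ are $K$-varieties. If the fibers over the points of $X(K)$ represent only finitely many classes in $H^1(K,\Zz/p)$, then $X$ is not of Hilbert type.
\end{lemm}

\begin{proof}
The twists of $Y$ by these classes are $K$-varieties of degree $p$ over $X$, and every point of $X(K)$ lifts to one of them.
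\end{proof}

A unipotent algebraic group is {\em split} if it is a successive extension of copies of $\Ga$. It is {\em wound} if every morphism from $\Aa^1$ to it is constant.
Woundness is preserved by separable field extensions, and every unipotent algebraic group has a split normal subgroup with wound quotient \cite[Appendix~B]{CGP}.
We denote Weil restriction by $\Res_{F/K}$ and a separable closure of $K$ by $K_s$.

\section{Proof of Theorem \ref{thm:main}}

Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $I=\{i: 0<i<q,\ p\nmid i\}$.
For a nonzero element $c$ of a field $K$ of characteristic $p$, and variables $y=(y_i)_{i\in I}$, put
\[
P_c(y)=\sum_{i\in I}c^iy_i^q .
\]
Thus $P_c(y)=c\,(y_1^2+cy_3^2)^2$ if $p=2$.
Let $V_c\subset\Ga\times\Ga^I$ be the subgroup scheme given by $\wp(s)=P_c(y)$.
These groups and their parametrization go back to Oesterl\'e \cite[Chapter~VI]{Oesterle}, see also \cite{RosRig}.

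\begin{lemm}\label{lem:V}
Let $F=K[\alpha]/(\alpha^q-c)$ and $F_0=K[\alpha^p]\subset F$. There is an exact sequence
\[
1\longrightarrow \Res_{F_0/K}\Gm\longrightarrow\Res_{F/K}\Gm\longrightarrow V_c\longrightarrow 0
\]
in which $\alpha$ is mapped to $(1,0)$. Moreover, $V_c$ is a rational $K$-variety.
\end{lemm}

\begin{proof}
Over $\bar K$ we have $P_c=\ell^q$ for a nonzero linear form $\ell$, and a change of the variable $s$ turns the equation into $\wp(s)=\ell$. So $V_c$ is smooth and connected of dimension $|I|=q-q/p$.

Consider the $K$-derivation $\theta=\alpha\,d/d\alpha$ of $F$, which satisfies $\theta^p=\theta$.
Let $\Lambda$ be a $K$-algebra and $x\in(F\otimes_K\Lambda)^\times$, and write $h=\theta(x)/x=\sum_{i=0}^{q-1}h_i\alpha^i$ with $h_i\in\Lambda$.
The operator $\theta+h=x^{-1}\circ\theta\circ x$ equals its own $p$-th power. Jacobson's formula $(\theta+h)^p=\theta^p+h^p+\theta^{p-1}(h)$ therefore gives
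\[
h^p=h-\theta^{p-1}(h)=\sum_{p\mid i}h_i\alpha^i .
\]
For odd $p$ this says that $\wp(h_0)=-\sum_{i\in I}c^ih_i^p$. For $p=2$ it says that $\wp(h_0)=ch_2^2$ and $h_2=h_1^2+ch_3^2$.

Hence $x\mapsto(h_0,(-h_i)_{i\in I})$ is a homomorphism to $V_c$, and it sends $\alpha$ to $(1,0)$.
Its kernel is given by $\theta(x)=0$, so it is $\Res_{F_0/K}\Gm$. Comparing dimensions shows that the homomorphism is surjective.
Finally, the units of the form $1+x_1\alpha+\dots+x_{p-1}\alpha^{p-1}$ with $x_j\in F_0$ form an open subscheme of $\Aa_K^{q-q/p}$. It maps to $V_c$ by a monomorphism, hence birationally.
\end{proof}

Now let $V=V_a\times V_b$ over $\Ff_p(a,b)$, and let $G\subset\Ga\times\Ga^I\times\Ga^I$ be given by
\begin{equation}\label{eq:G}
\wp(w)=P_a(y)-P_b(z).
\end{equation}
Define $\pi\colon V\to G$ by $\pi((s,y),(s',z))=(s-s',y,z)$.
The fiber of $\pi$ over $(w,y,z)$ is given by $\wp(s)=P_a(y)$.
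Thus $\pi$ is an \'etale isogeny with kernel $\Zz/p$, and $G$ is a separably unirational algebraic group.
For every extension $K$ of $\Ff_p(a,b)$ we get a homomorphism
\[
\delta\colon G(K)\longrightarrow K/\wp K,\qquad \delta(w,y,z)=[P_a(y)]=[P_b(z)],
\]
with kernel $\pi(V(K))$. We have to bound its image.

The key step is the following lemma. It shows that $\delta$ takes unramified values at almost all valuations, as in the Chevalley--Weil theorem, although $G$ is affine and the point need not be integral.

\begin{lemm}\label{lem:key}
Let $K\supseteq\Ff_p(a,b)$ be a field with derivations $\partial_a,\partial_b$ such that
\[
\partial_a(a)=\partial_b(b)=1,\qquad \partial_a(b)=\partial_b(a)=0,
\]
and put $\theta_a=a\partial_a$ and $\theta_b=b\partial_b$.
Let $v$ be a normalized discrete valuation of $K$ with valuation ring $\Oo$.
Let $(w,y,z)\in G(K)$, $A=P_a(y)$ and $B=P_b(z)$.
\begin{enumerate}
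\item[(i)] Suppose that $n\ge0$ satisfies $v(\theta_ax)\ge v(x)-n$ and $v(\theta_bx)\ge v(x)-n$ for all $x\in K$. Then $v(w)\ge-n$ and $v(A)\ge -pn$.
\item[(ii)] If $a,b\in\Oo$ and $\partial_a,\partial_b$ preserve $\Oo$, then $A\in\Oo$ or $B\in\Oo$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\theta_a^{p-1}A=A$, $\theta_b^{p-1}B=B$ and $\partial_bA=\partial_aB=0$.
Applying $\theta_a^{p-1}$ and $\theta_b^{p-1}$ to the equation $w^p-w=A-B$ gives
\begin{equation}\label{eq:AB}
A=-\theta_a^{p-1}w,\qquad B=\theta_b^{p-1}w,\qquad w^p=w-\theta_a^{p-1}w-\theta_b^{p-1}w .
\end{equation}
In the situation of (i), the last equation yields $p\,v(w)\ge v(w)-(p-1)n$, that is, $v(w)\ge-n$. The first equation then yields $v(A)\ge-pn$.

We turn to (ii). Let $\varpi$ be a uniformizer, and call a derivation $\partial$ of $\Oo$ {\em tangent} if $\partial\varpi\in\varpi\Oo$.
Writing $x\in K^\times$ as a unit times a power of $\varpi$, one sees that:
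\begin{itemize}
\item $v(\partial x)\ge v(x)-1$ in all cases;
\item $v(\partial x)\ge v(x)$ if $\partial$ is tangent;
\item $v(\partial x)=v(x)-1$ if $\partial$ is not tangent and $p\nmid v(x)$.
\end{itemize}
If $w\in\Oo$, then $A\in\Oo$ by \eqref{eq:AB}. By (i) with $n=1$ we may therefore assume that $v(w)=-1$. By (i) with $n=0$, the two derivations are then not both tangent.

Suppose that neither is tangent. Since $\partial_aA=-\partial_aw$, we get $v(\partial_aA)=-2$.
If $p$ is odd, this implies $v(\partial_b\partial_aA)=-3$, whereas $\partial_aA=\sum_i ia^{i-1}y_i^p$ is killed by $\partial_b$.
If $p=2$, then $\partial_aA=Y^2$ with $Y=y_1^2+ay_3^2$. So $v(Y)=-1$ and $v(\partial_bY)=-2$, whereas $\partial_bY=0$.

Hence exactly one of the derivations is tangent. By symmetry we may assume that it is $\partial_b$.
Then $v(B)\ge v(w)=-1$ by \eqref{eq:AB}. Since $\partial_a$ is not tangent and $\partial_aB=0$, we cannot have $v(B)=-1$. Thus $B\in\Oo$.
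\end{proof}

For part (b) of the theorem we need a finiteness statement for Artin--Schreier covers with bounded ramification. It is well known, cf.~\cite{KerzSaito}, and we give a direct proof.

\begin{lemm}\label{lem:finite}
Let $S$ be a connected smooth projective scheme over $\Ff_p$ with function field $L$, let $Z$ be a strict normal crossings divisor on $S$, and let $n\ge0$.
Only finitely many classes in $L/\wp L$ come from $H^1(S\smallsetminus Z,\Zz/p)$ and have a representative with a pole of order at most $n$ along each component of $Z$.
\end{lemm}

\begin{proof}
Let $A$ be such a representative. We first show that, locally on $S$, its class is represented by a section of $\Oo_S(nZ)$.

Let $\Lambda$ be the local ring of a point of $S$, and let $t_1,\dots,t_r\in\Lambda$ define the components of $Z$ through that point.
Choose a representative $f\in\Lambda[1/t_1\cdots t_r]$ for which the sum of the pole orders $m_j\ge0$ along the divisors $t_j=0$ is minimal. Suppose that, say, $m_1>n$.
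Write $f-A=\wp(s)$ with $s\in L$. Then $s$ has a pole of order $m=m_1/p$ along $t_1=0$, and $t_1^{m_1}f$ and $(t_1^ms)^p$ have the same residue there.
As $\Lambda/t_1\Lambda$ is regular and $t_2,\dots,t_r$ are part of a regular system of parameters, the residue of $t_1^ms$ lifts to an element
\[
g\in\Lambda\cdot\prod_{j>1}t_j^{-\lfloor m_j/p\rfloor}.
\]
Replacing $f$ by $f-\wp(t_1^{-m}g)$ lowers $m_1$ and raises no other $m_j$. This contradiction shows that $m_j\le n$ for all $j$.

Thus there are an open covering $(U_i)$ of $S$ and elements $s_i\in L$ with $A-\wp(s_i)\in\Gamma(U_i,\Oo_S(nZ))$.
As $S$ is normal, the differences $s_i-s_j$ form a cocycle with values in $\Oo_S(nZ)$.
If this cocycle is a coboundary, then after changing the $s_i$ by sections of $\Oo_S(nZ)$ they all agree, and the class of $A$ is represented by an element of $\Gamma(S,\Oo_S(pnZ))$.
Applying this to differences of classes, we see that the number of classes is at most
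$|H^1(S,\Oo_S(nZ))|\cdot|\Gamma(S,\Oo_S(pnZ))|$, which is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $V$ is rational by Lemma~\ref{lem:V}. By Lemma~\ref{lem:twists} it remains to show that the image of $\delta$ is zero in case (a) and finite in case (b).

(a) Let $K=k(a,b)$ and $(w,y,z)\in G(K)$, and put $A=P_a(y)$ and $B=P_b(z)$.
With the usual partial derivatives, Lemma~\ref{lem:key}(ii) applies to every prime of height one of $k[a,b]$. By purity there is $f\in k[a,b]$ with
\[
f\equiv A\equiv B\pmod{\wp K}.
\]
Expand the elements of $K$ in $k(\!(a^{-1})\!)(\!(b^{-1})\!)$, and let $c_{i,j}(x)$ be the coefficient of $a^ib^j$ in $x$.
For integers $i,j\ge0$, not both divisible by $p$, put
\[
\ell_{i,j}(x)=\sum_{n\ge0}c_{p^ni,\,p^nj}(x)^{1/p^n}\in\bar k .
\]
The sum is finite, and $\ell_{i,j}$ is additive and vanishes on $\wp K$.

All monomials $a^ib^j$ of $A$ have $p\nmid i$ and $p\mid j$, and all monomials of $B$ have $p\mid i$ and $p\nmid j$.
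So every $\ell_{i,j}$ vanishes on $A$ or on $B$, and hence on $f$.
This means that $f-f(0,0)=\wp(g)$ for some $g\in\bar k[a,b]$ without constant term.
As a power series $g$ equals $-\sum_{n\geq 0}(f-f(0,0))^{p^n}$, so $g\in k[a,b]$.

It follows that $f(0,0)-A=\wp(x)$ for some $x\in K$. Since $c_{0,0}(A)=0$, we get $f(0,0)=\wp(c_{0,0}(x))$. Therefore $A\in\wp K$.

(b) As $K$ is separable over $\Ff_p(a,b)$, the partial derivatives extend to derivations $\partial_a,\partial_b$ of $K$.
Choose a smooth $\Ff_p$-algebra $\Lambda$ with fraction field $K$ that contains $a,b$ and is preserved by both derivations.
By Lemma~\ref{lem:key}(ii) and purity, every class in the image of $\delta$ is represented in $\Lambda$.

Let $S_0$ be a projective closure of $\Spec\,\Lambda$.
By de Jong's theorem \cite[Theorem~4.1]{deJong} there is a generically \'etale alteration $S\to S_0$, with $S$ smooth and projective over $\Ff_p$, such that the preimage $Z$ of $S_0\smallsetminus\Spec\,\Lambda$ is a strict normal crossings divisor.
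The two derivations extend to the function field $L$ of $S$.

The local ring at the generic point of a component of $Z$ is a localization of a finitely generated $\Ff_p$-algebra, so $\theta_a$ and $\theta_b$ map it into a fractional ideal.
Hence the hypothesis of Lemma~\ref{lem:key}(i) holds at all components of $Z$ with a single $n$.
For every $(w,y,z)\in G(K)$, the function $P_a(y)$ therefore has poles of order at most $pn$ along $Z$.
By Lemma~\ref{lem:finite} the image of $G(K)$ in $L/\wp L$ is finite. The kernel of $K/\wp K\to L/\wp L$ is finite too, because $L/K$ is finite and separable.
\end{proof}

\begin{rema}
Applying (a) with $k(t_1,\dots,t_n)$ in place of $k$, we see that every rational map from an affine space over $k(a,b)$ to $G$ factors through $\pi$.
\end{rema}

\begin{rema}
The conclusion of (a) also holds for the fraction field $K$ of $k[\![a,b]\!]$. Here Lemma~\ref{lem:key}(ii) and purity show that $\delta$ takes values in $k/\wp k$, and one concludes by taking constant terms in $k(\!(a)\!)(\!(b)\!)$.
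\end{rema}

The same obstruction appears for other groups and homogeneous spaces. Part (a) below should be compared with \cite[Corollary~4.5]{BFP}, which concerns connected stabilizers over perfect fields.

\begin{coro}\label{cor:more}
Let $K$ be as in Theorem~\ref{thm:main}(a) or (b).
\begin{enumerate}
\item[(a)] There is a smooth commutative subgroup scheme $H\subset\GL_{2q}$ over $K$ such that $\GL_{2q}/H$ is not of Hilbert type. For odd $p$ its identity component is $\Gm^2$.
\item[(b)] There is a perfect linear algebraic group over $K$ that is unirational but not of Hilbert type.
\end{enumerate}
\end{coro}

\begin{proof}
Let $F_a=K(\alpha)$ and $F_b=K(\beta)$, where $\alpha^q=a$ and $\beta^q=b$. Let $R=\Res_{F_a/K}\Gm\times\Res_{F_b/K}\Gm$, and let $H$ be the kernel of $R\to V\to G$.
By Lemma~\ref{lem:V}, $H$ is smooth, $H^0$ is the kernel of $R\to V$, and $H/H^0\cong\Zz/p$ is generated by $(\alpha,\beta)$.

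Since $H^1(K,R)=0$, every $H$-torsor over $K$ is a fiber of $R\to G$. So $H^1(K,H)\to H^1(K,\Zz/p)$ has finite image.
Consequently, for every algebraic group $M$ containing $H$, Lemma~\ref{lem:twists} applies to $M/H^0\to M/H$.
The regular representation $R\subset\GL_{2q}$ gives (a).

For (b) take $M=\Res_{F_a/K}\GL_q\times\Res_{F_b/K}\GL_q$, with $R$ embedded as the scalar matrices.
The subgroup $M_1=\Res_{F_a/K}\SL_q\times\Res_{F_b/K}\SL_q$ is rational and perfect \cite[Corollary~A.7.11]{CGP}.
Let $\tilde D$ and $D$ be its images in $M/H^0$ and $M/H$.
Over $\bar K$, the element $(\alpha,\beta)$ is the product of a point of $\Gm^2\subseteq H^0$ and a point of $M_1$, because its determinant $(a,b)$ lies in $\Gm^2$.
Hence $\tilde D$ contains $H/H^0$, and $\tilde D\to D$ is the restriction of the torsor $M/H^0\to M/H$. By Lemma~\ref{lem:twists}, $D$ is not of Hilbert type.
\end{proof}

\section{Algebraic groups of Hilbert type}\label{sec:groups}

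We first attach to every unirational group an isogeny through which all rational families factor.
The method of minimizing the degree of a Stein factorization is modeled on Koll\'ar's treatment of families of rational curves \cite{Kollar}.
By a {\em parametrization} of a $K$-variety $X$ we mean a dominant morphism to $X$ from an open subscheme of an affine space over $K$. We call it {\em primitive} if its generic fiber is geometrically irreducible.

\begin{prop}\label{prop:cover}
Let $G$ be a unirational algebraic group over an infinite field $K$. There is an \'etale isogeny $\pi\colon\tilde G\to G$ with the following properties.
\begin{enumerate}
\item[(i)] The group $\tilde G$ has a primitive parametrization.
\item[(ii)] If an algebraic subgroup $M\subseteq G$ has a primitive parametrization, then $\pi$ maps the identity component of $\pi^{-1}(M)$ isomorphically onto $M$.
\end{enumerate}
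\end{prop}

\begin{proof}
For a parametrization $\varphi\colon U\to G$, let $E_\varphi$ be the separable closure of $K(G)$ in $K(U)$.
Choose $\varphi$ with $[E_\varphi:K(G)]$ minimal. After a translation, $\varphi(u_0)=1$ for some $u_0\in U(K)$.
Let $\pi\colon Y\to G$ be the normalization of $G$ in $E_\varphi$.
Then $Y$ is a $K$-variety, and $\varphi$ lifts to a primitive parametrization $\tilde\varphi\colon U\to Y$. Put $y_0=\tilde\varphi(u_0)$.

Let $W$ be open in an affine space, and let $\psi\colon W\to G$ be a morphism with $\psi(w_0)=1$ for some $w_0\in W(K)$.
The parametrization $\Phi(u,w)=\varphi(u)\psi(w)$ lifts to the normalization of $G$ in $E_\Phi$.
Restricting this lift to $U\times\{w_0\}$ embeds $E_\Phi$ in $E_\varphi$ over $K(G)$, and by minimality the embedding is an isomorphism.
So $\Phi$ has a lift $\tilde\Phi\colon U\times W\to Y$ with $\tilde\Phi(\cdot,w_0)=\tilde\varphi$. Restricting it to $\{u_0\}\times W$ we find:
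\begin{equation}\label{eq:lift}
\psi\text{ lifts to a morphism }W\to Y\text{ that sends }w_0\text{ to }y_0 .
\end{equation}

Now take $\psi=\varphi$. The morphism $\tilde\varphi\times\tilde\varphi$ has geometrically irreducible generic fiber, so $K(Y\times Y)$ is separably closed in $K(U\times U)$.
Hence $\tilde\Phi$ factors through a rational map $\mu\colon Y\times Y\dashrightarrow Y$ lying over the multiplication of $G$.

We claim that $\pi$ is \'etale. Let $L=K(Y)$, let $\eta\in Y(L)$ be the generic point, and let $g=\pi(\eta)$.
Since $L/K$ is separable, $Y_L$ is normal. The map $\mu(\cdot,\eta)$ lies over right translation by $g$. For degree reasons it is birational, hence an automorphism of $Y_L$.
So the branch locus $\Delta\subsetneq G$ of $\pi$ satisfies $\Delta_L\cdot g=\Delta_L$.
For $x\in\Delta(\bar K)$ the point $xg$ would lie over the generic point of $G$. Thus $\Delta$ is empty, as claimed.

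It follows that $Y$ is smooth and that $\mu$ is a morphism, since $\pi$ is finite. By construction $\mu(y,y_0)=y$.
Lifts of a morphism from a connected scheme along the finite \'etale morphism $\pi$ are determined by their value at one rational point. Therefore $\mu(y_0,y)=y$ and $\mu$ is associative.
The map $(y,y')\mapsto(\mu(y,y'),y')$ lies over an automorphism of $G\times G$, so it is finite \'etale of degree one.
Hence $\tilde G=(Y,\mu)$ is an algebraic group, $\pi$ is an \'etale isogeny, and (i) holds.

For (ii), let $\psi\colon W\to M$ be a primitive parametrization, translated so that $\psi(w_0)=1$.
By \eqref{eq:lift} it factors through the identity component $\tilde M$ of $\pi^{-1}(M)$.
Then $K(\tilde M)$ is a finite separable extension of $K(M)$ inside $K(W)$, so $\tilde M\to M$ has degree one.
\end{proof}

The hypothesis $[K:K^p]\le p$ enters through the next two lemmas. They are close in spirit to the classification of wound unirational groups in \cite[Section~1.2]{OS}.
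By a {\em Frobenius substitution} we mean an endomorphism $u\mapsto cu^Q$ of $\Aa^1_K$, with $c\in K^\times$ and $Q$ a power of $p$. These are closed under composition. Cohomology is taken in the fppf topology.

\begin{lemm}\label{lem:kill}
Let $K$ be separably closed of characteristic $p$ with $[K:K^p]=p$, and let $N$ be a commutative affine group scheme of finite type over $K$. Then every class in $H^2(\Aa^1_K,N)$ vanishes after pullback along some Frobenius substitution.
\end{lemm}

\begin{proof}
The assertion passes to extensions.
The group $N$ has a filtration whose quotients are $\Gm$, groups $\mu_n$, or subgroup schemes of $\Ga$ \cite[IV, \S2 and \S3]{DG}.
For subgroup schemes of $\Ga$ the group $H^2$ is zero, since the quotient of $\Ga$ by such a subgroup is $\Ga$ or $0$.
As $\Pic(\Aa^1_K)=0$, the group $H^2(\Aa^1_K,\mu_n)$ embeds in $H^2(\Aa^1_K,\Gm)=\Br(K[u])$.
The latter is $p$-primary torsion, because it embeds in $\Br(K(u))$ and $\Br(\bar K(u))=0$.
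By induction on the order, it suffices to treat a class in $\Br(K[u])$ of order $p$.

We use the exact sequence of \'etale sheaves
\[
0\longrightarrow\Oo^\times/\Oo^{\times p}\longrightarrow\Omega^1\xrightarrow{\ C^{-1}-1\ }\Omega^1/d\Oo\longrightarrow0 ,
\]
where differentials are taken over $\Ff_p$. It holds for smooth $\Ff_p$-algebras \cite[0.2.4]{Illusie}, and hence for $K[u]$, which is a filtered colimit of these.
It gives a surjection $\Omega^1_{K[u]}\to\Br(K[u])[p]$, compatible with substitutions, that kills exact forms and the forms $(x^p-x)\,dt/t$ with $x\in K[u]$ and $t\in K^\times$.

Fix $t\in K\smallsetminus K^p$, and define $\theta\colon K\to K$ by $dc=\theta(c)\,dt/t$. Our class is represented by a form
\[
\sum_{j=0}^nf_ju^j\,\frac{dt}t+\sum_{j=1}^ng_ju^{j-1}\,du ,\qquad f_j,g_j\in K,
\]
and we may take $f_0=0$ because $\Br(K)=0$. For $Q>1$, its pullback along $u\mapsto cu^Q$ is
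\[
\sum_{j=1}^ne_j(c)\,u^{jQ}\,\frac{dt}t,\qquad\text{where } e_j(c)=f_jc^j+g_jc^{j-1}\theta(c).
\]

Every $e\in K$ is uniquely of the form $\sum_{i=0}^{Q-1}\lambda_i(e)^Qt^i$ with $\lambda_i(e)\in K$.
Let $x\in K[u]$ and $0<i<Q$, and write $i=p^ki'$ with $p\nmid i'$. Then $x^Qt^i\,dt/t$ has the same class as the exact form $x^{Q/p^k}t^{i'}\,dt/t$.
Also, $x^Q\,dt/t$ has the same class as $x\,dt/t$.
So the pullback has the same class as $\sum_j\lambda_0(e_j(c))\,u^j\,dt/t$.

Put $c=\sum_{i=0}^{Q-1}c_i^Qt^i$, so that $\theta(c)=\sum_i ic_i^Qt^i$. Then $\lambda_0(e_j(c))$ is a form of degree $j$ over $K$ in $c_0,\dots,c_{Q-1}$.
We need a nontrivial common zero of these $n$ forms, and $n$ does not depend on $Q$.

We apply Brauer's theorem \cite{Brauer}: if over a field all diagonal forms of any given degree in sufficiently many variables have a nontrivial zero, then so do all systems of forms of given degrees in sufficiently many variables.
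Its hypothesis holds for $K$. Indeed, a diagonal form of degree $p^km$, $p\nmid m$, in more than $p^k$ variables has coefficients that are linearly dependent over $K^{p^k}$, and every element of $K$ is an $m$-th power.
So a suitable $c\ne0$ exists once $Q$ is large.
\end{proof}

\begin{lemm}\label{lem:wound}
Let $K$ be separably closed of characteristic $p$ with $[K:K^p]\le p$. Let $W\to W'$ be an \'etale isogeny of unipotent algebraic groups, with $W$ unirational and $W'$ wound. Then it is an isomorphism.
\end{lemm}

\begin{proof}
Over a perfect field wound groups are trivial, so let $[K:K^p]=p$.
Suppose that the kernel is nontrivial. It then contains a subgroup $\Zz/p$.
Both $W$ and $W/(\Zz/p)$ are wound, being finite over $W'$, so we may assume that the kernel is $\Zz/p$.

By Rosengarten's theorem \cite[Theorem~1.5]{RosRig}, a wound unirational group over a field with $[K:K^p]=p$ is commutative.
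A commutative wound unirational group is a quotient of $R=\Res_{B/K}\Gm$ for some finite $K$-algebra $B$ \cite[Proposition~2.5]{Achet}. (It is generated by rational curves, and each of these maps to it through a generalized Jacobian of $\mathbb P^1$, cf.~\cite[Section~10.3]{BLR}.)
Let $N$ and $N'$ be the kernels of $R\to W$ and $R\to W'$. We have an exact sequence
\[
0\longrightarrow N\longrightarrow N'\longrightarrow\Zz/p\longrightarrow0 .
\]
The obstruction to lifting the $\Zz/p$-torsor $\wp(s)=u$ over $\Aa^1_K$ to an $N'$-torsor lies in $H^2(\Aa^1_K,N)$.
By Lemma~\ref{lem:kill}, some torsor $\wp(s)=cu^Q$ with $c\neq 0$ therefore lifts to an $N'$-torsor.

Since $H^1(\Aa_K^1,R)=\Pic(B[u])=0$, this $N'$-torsor is the pullback of $R\to W'$ along a morphism $\Aa^1_K\to W'$.
That morphism is constant, as $W'$ is wound. So the torsor $\wp(s)=cu^Q$ is trivial.
But over $\bar K$ it is isomorphic to $\wp(s)=c^{1/Q}u$, which is connected. This is a contradiction.
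\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $\pi\colon\tilde G\to G$ be as in Proposition~\ref{prop:cover}, and let $F$ be its kernel.
By Lemma~\ref{lem:down}, $\tilde G$ is of Hilbert type.
It remains to show that the order of $F$ is a power of $p$, and that $F=1$ if $[K:K^p]\le p$.

Let $T$ be a maximal torus of $\tilde G$ and $C$ its centralizer. Then $C$ is smooth and connected, and $C/T$ is unipotent.
The finite \'etale normal subgroup $F$ is central, so $F\subseteq C$.
Put $T'=\pi(T)$ and $C'=\pi(C)$. Let $M$ be the normal algebraic subgroup of $C'$ containing $T'$ such that $M/T'$ is split unipotent and $W'=C'/M$ is wound.

We claim that $M$ has a primitive parametrization.
The variety $M/T'$ is an affine space $\Aa^n_K$. The $T'$-torsor $M\to\Aa^n_K$ is trivial, because it has a rational point and $H^1(\Aa^n_K,T')=H^1(K,T')$. So $M\cong T'\times\Aa_K^n$ as a variety.
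As in \cite{CTS}, write the cocharacter lattice of $T'$ as a quotient of a permutation lattice. This gives a surjection from a quasi-trivial torus onto $T'$ whose kernel is a torus. A quasi-trivial torus is open in an affine space, and the claim follows.

By Proposition~\ref{prop:cover}(ii), the identity component $\tilde M$ of $\pi^{-1}(M)$ meets $F$ trivially.
It is normal in $C$ and contains $T$. Hence $W=C/\tilde M$ is unipotent, and $W\to W'$ is an \'etale isogeny with kernel $F$.
In particular $F$ has $p$-power order, which proves (a).

For (b) we extend scalars to $K_s$, which satisfies $[K_s:K_s^p]=[K:K^p]$.
There $C$ is the centralizer of a cocharacter of $T$. So the open cell \cite[Proposition~2.1.8]{CGP} exhibits $C$ as a direct factor of an open subscheme of $\tilde G$.
As $\tilde G$ is unirational, $C$ and $W$ are unirational over $K_s$. Lemma~\ref{lem:wound} now gives $F=1$.
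\end{proof}

\begin{rema}
Part (a) implies that a unirational group $G$ over any Hilbertian field has the weak Hilbert property of \cite{CZ}. That is, $G(K)$ is not covered by a proper closed subset and finitely many normal finite separable covers that are not \'etale.
Indeed, the pullback of such a cover to $\tilde G$ has no component of degree one.
\end{rema}

Combining Theorem~\ref{thm:groups}(b) with Lemma~\ref{lem:down} gives the following extension of \cite[Corollary~4.5]{BFP}:

\begin{coro}
Let $K$ be a Hilbertian field of characteristic $p$ with $[K:K^p]\le p$. If $G$ is a unirational algebraic group over $K$ and $H$ is a connected subgroup scheme of $G$, then $G/H$ is of Hilbert type.
\end{coro}

We end with the classification over global fields.

\begin{coro}\label{cor:global}
For an algebraic group $G$ over a global field $K$, the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is of Hilbert type.
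\item[(2)] $G$ is linear and $G(K)$ is Zariski-dense.
\item[(3)] $G$ is unirational.
\end{enumerate}
\end{coro}

\begin{proof}
For number fields this follows from \cite[Corollary~4.6]{BFP}, as linear groups are unirational in characteristic zero. Let $K$ be a global function field. Then (3) implies (1) by Theorem~\ref{thm:groups}(b).

Assume (1). Then $G(K)$ is dense. There is a connected affine normal subgroup scheme $N\subseteq G$ such that $A=G/N$ is an abelian variety \cite[Section~9.2, Theorem~1]{BLR}, and $A$ is of Hilbert type by Lemma~\ref{lem:down}.
For a prime $\ell\neq p$ the group $A(K)/\ell A(K)$ is finite, so $A(K)$ is thin unless $A=0$. Hence $G$ is linear.

Assume (2). The maximal unirational subgroup $G_1$ of $G$ is normal \cite[Section~1]{RosRig}. Put $D=G/G_1$, and note that $D(K)$ is dense.
Over a field with $[K:K^p]=p$, extensions of unirational groups are unirational \cite[Section~2]{RosExt}.
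So $D$ has no nontrivial unirational subgroup. In particular it contains neither a nontrivial torus nor $\Ga$, and it is wound unipotent.

Suppose $D\ne1$, and let $Z$ be the last nontrivial term of its lower central series. Then $Z$ is commutative, and $Z(K)$ is dense in $Z$ because it contains the iterated commutators of elements of $D(K)$.
But Overkamp and Suzuki \cite[Section~1.2]{OS}, answering a question of Oesterl\'e, proved that a commutative wound unipotent group over $K$ without nontrivial unirational subgroups has only finitely many rational points.
Thus $D=1$, and $G$ is unirational.
\end{proof}

\end{document}
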